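\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\newcommand{\wt}{\widetilde}
\newcommand{\cn}{\mathbb C}
\newcommand{\rn}{\mathbb R}
\newcommand{\zn}{\mathbb Z}
\newcommand{\Hp}{\mathcal H_+}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\dd}{\mathrm d}
\newcommand{\U}[1]{\mathrm U(#1)}
\newcommand{\SO}[1]{\mathrm{SO}(#1)}

\begin{document}

\title[Factorizations of prescribed type for harmonic maps]{Factorizations of prescribed type and explicit formulae for harmonic maps}
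\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp factorization theorem for harmonic maps of finite uniton number from a Riemann surface to any compact connected Lie group. An extended solution of Bruhat type $\xi$ is a product of factors of types at most $\mu_1,\dots,\mu_k$, with every partial product an extended solution, if and only if $\xi\le\mu_1+\dots+\mu_k$. The factors are given by explicit algebraic formulae, the energy is monotone along the factorization, and the construction applies to inner and outer symmetric spaces. We deduce the exact numbers of linear, quadratic and highest-root factors needed for each simple group. We also show that a map into a compact symmetric space can be factorized without leaving that space.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of K.~Uhlenbeck \cite{U}, a harmonic map from the $2$-sphere to $\U n$ is, up to a constant, the value at $\lambda=-1$ of an extended solution which is polynomial in $\lambda$. This polynomial splits into linear factors, the \emph{unitons}, in such a way that each partial product is again an extended solution. On other Riemann surfaces the same holds for the maps of \emph{finite uniton number}. G.~Segal \cite{S} found a proof using the Grassmannian model, G.~Valli \cite{V} found one by reduction of energy, and M.~J.~Ferreira, B.~A.~Sim\~oes and J.~C.~Wood \cite{FSW} made the unitons explicit. M.~Svensson and J.~C.~Wood \cite{SW} then gave algebraic formulae for a whole family of factorizations. By alternating two kinds of step, they obtained explicit factorizations, with quadratic factors, for the remaining classical groups and their inner symmetric spaces.

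For general compact simple groups, F.~E.~Burstall and J.~H.~Rawnsley \cite{BR} obtained linear factors except for $G_2$, $F_4$ and $E_8$, which have no non-trivial linear loops. F.~E.~Burstall and M.~A.~Guest \cite{BG} treated factorization, and the bound on the uniton number, by means of the Bruhat decomposition; for outer symmetric spaces see \cite{EMQ,CP2}. That decomposition assigns a dominant coweight, its \emph{type}, to each algebraic loop and each extended solution. N.~Correia and R.~Pacheco \cite{CP1} introduced maps between Bruhat pieces which preserve extended solutions. These give a factorization whenever the types of the factors add up exactly to the type of the solution. For $G_2$, they also found finer factorizations with explicit formulae.

Here we show that, for every compact connected Lie group, \emph{harmonicity places no restriction on how small the factors can be}. If a single loop of type $\xi$ is a product of loops of types at most $\mu_1,\dots,\mu_k$, then
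$$
\xi\le\mu_1+\dots+\mu_k
$$
in the dominance order. Our main result, Theorem \ref{th:main}, says that this inequality suffices for an extended solution of type $\xi$ to have such a factorization, with all partial products extended solutions. The factors are smooth on the whole surface and are computed from the Grassmannian model by linear algebra. On a compact surface, the energies of the partial products are non-decreasing. This extends the explicit factorizations of \cite{SW} to all compact groups, to all their symmetric spaces (Corollary \ref{co:sym}), and to every admissible list of bounds on the factors.

In particular, for a simple group one only needs \emph{root unitons}, whose values are loops in the three-dimensional subgroups attached to long roots. We find the exact numbers of factors of various kinds which are needed to produce all harmonic maps (Corollary \ref{co:table}). For an adjoint group of Coxeter number $h$, the number of quadratic factors is $\lfloor h/2\rfloor$. For instance, $E_8$ requires $15$ quadratic factors or $23$ root unitons.

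When a map into a symmetric space $N$ is factorized as in \cite{SW}, the partial products usually map into other symmetric spaces. Constructions which stay inside $N$ are known for special targets, such as $\cn P^n$, $G_2(\rn^n)$ and $\mathbb HP^n$ \cite{EW,BW1,BW2}. In Theorem \ref{th:same} we give one for \emph{every} compact symmetric space. For irreducible $N$ the factors are quadratic, except for the five quotients of $G_2$, $F_4$ and $E_8$, where they have degree $4$. We show that degree $2$ is impossible for $G_2/\SO4$, but we do not determine the least degree for these five spaces. As in \cite{SW}, the holomorphic data in our formulae are subject to algebraic equations when the group is not $\U n$. The problem of solving those equations, treated for $\mathrm O(n)$ in \cite{FSW2}, is not considered here.

We begin in \S\ref{sec:alg} with the algebra of loops and coweights. In \S\ref{sec:ext} we introduce the one step from which all our factorizations are built; it is a version of the maps of \cite{BG,CP1} in which an alcove can be chosen freely. The formulae and the main theorem are in \S\ref{sec:fact}, and symmetric spaces are treated in \S\ref{sec:sym}. Finally, \S\ref{sec:sharp} shows that several natural strengthenings are false.

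\section{Some algebraic preliminaries}\label{sec:alg}

\subsection{Loops and their types}

Let $G$ be a compact connected Lie group with complexification $G^{\mathrm c}$. We embed $G$ in $\U n$ so that a maximal torus $T$ is diagonal. Let $X$ be the lattice of homomorphisms $S^1\to T$, written $\lambda\mapsto\lambda^x$, and set $\fa=X\otimes\rn$. We regard each root $\alpha$ as a linear form on $\fa$, so that $\Ad\lambda^x$ acts on the root space $\g_\alpha$ by $\lambda^{\alpha(x)}$. The coroots $\alpha^\vee$ lie in $X$. Fix a Weyl chamber $D_0$, and let $x^+$ be the dominant Weyl conjugate of $x$. We write $x\le y$ if $y-x$ is a combination of simple coroots with non-negative integer coefficients.

Let $L$ and $L^+$ be the groups of algebraic maps to $G^{\mathrm c}$ from $\cn\setminus\{0\}$ and from $\cn$, respectively. Let $\Omega\subset L$ consist of the loops which map $S^1$ to $G$ and $1$ to $e$. Let $\Hp\subset L^2(S^1,\cn^n)$ be the closed span of the $\lambda^ke_a$ with $k\ge0$. We use the following standard facts; see \cite[Chapter 8]{PS} and \cite{K,MV}.
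\begin{itemize}
\item[(L1)] Each $g\in L$ is uniquely a product $[g]\,b$ with $[g]\in\Omega$ and $b\in L^+$. Thus $\Omega\cong L/L^+$. The loop $[g]$ is determined by its \emph{Grassmannian model} $[g]\Hp=g\Hp$.
\item[(L2)] $\Omega$ is the disjoint union of the sets $\Omega_\mu=\Omega\cap L^+\lambda^\mu L^+$, for $\mu\in X$ dominant. The closure of $\Omega_\mu$ is the projective variety $\Omega_{\le\mu}=\bigcup_{\nu\le\mu}\Omega_\nu$, and $\Omega_{\le\mu}\,\Omega_{\le\nu}=\Omega_{\le\mu+\nu}$.
\end{itemize}
The loops in $\Omega_\mu$ have \emph{type} $\mu$. For $G=\U n$, those of type $(1,\dots,1,0,\dots,0)$ are the loops $\pi+\lambda\pi^\perp$, with $\pi$ an orthogonal projection.

Suppose that $G$ is simple, with highest root $\theta$. If $\eta\in\Omega_\mu$, the highest power of $\lambda$ in $\Ad\eta$ is $\theta(\mu)$, which we call the \emph{degree} of $\eta$ and of $\mu$. Loops of degree at most $1$ are called \emph{linear}, and those of degree at most $2$ \emph{quadratic}. A \emph{root uniton} will be a map into $\Omega_{\le\theta^\vee}=\Omega_{\theta^\vee}\cup\{e\}$. By \cite[Proposition 2.4]{BG}, each loop in $\Omega_{\theta^\vee}$ is $G$-conjugate to $[\exp(\lambda Y)\lambda^{\theta^\vee}]$ for some $Y\in\g_\theta$. It therefore lies in a conjugate of the three-dimensional subgroup defined by $\theta$.

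\subsection{Alcoves and cells}\label{subsec:cells}

The \emph{walls} in $\fa$ are the hyperplanes $\alpha=k$, with $\alpha$ a root and $k\in\zn$. The \emph{alcoves} are the components of their complement. Let $c$ be an alcove, $p\in c$ and $x\in X$. Since $\alpha(x)\in\zn$ and $\alpha(p)\notin\zn$, the vector $x-p$ lies in an open Weyl chamber which does not depend on the choice of $p\in c$. We write this chamber as
$$
D=wD_0,\qquad w=w(c,x)\text{ in the Weyl group},
$$
and let $\fn$ be the sum of the $\g_\alpha$ with $\alpha>0$ on $D$. Set
\begin{equation}\label{u}
\fu(c,x)=\bigoplus_{\alpha(p)<k<\alpha(x)}\lambda^k\g_\alpha\,,\qquad U(c,x)=\exp\fu(c,x).
\end{equation}
Every root occurring here is positive on $D$, and $U(c,x)$ is a finite-dimensional unipotent group.

To $c$ is attached an Iwahori subgroup $I_c\subset L$, which contains $\exp(\lambda^k\g_\alpha)$ whenever $k>\alpha(p)$. The Bruhat decomposition \cite{PS,K} takes the following form.
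\begin{itemize}
\item[(L3)] $\Omega$ is the disjoint union of the locally closed \emph{cells} $[I_c\lambda^x]$, $x\in X$. Only finitely many of them meet any $\Omega_{\le\mu}$. The map $u\mapsto[u\lambda^x]$ is an isomorphism of varieties from $U(c,x)$ onto $[I_c\lambda^x]$.
\end{itemize}
Let $c_0$ be the alcove on which $-1<\alpha<0$ for all positive roots $\alpha$. Then $I_{c_0}\subset L^+$, so $[I_{c_0}\lambda^x]\subset\Omega_{x^+}$. Since $0\in\overline{c_0}$, we have $x=w(c_0,x)\,x^+$.

To deal with symmetries, we fix $\varepsilon\in S^1$ and an automorphism $\sigma$ of $G$ of finite order. We choose $T$ and $D_0$ to be $\sigma$-stable, as is always possible, and give $\fa$ an inner product invariant under $\sigma$ and the Weyl group. Then $\sigma c_0=c_0$. The automorphism
$$
(\tau g)(\lambda)=\sigma\bigl(g(\varepsilon\lambda)\bigr)
$$
of $L$ preserves $L^+$, and so acts on $\Omega\cong L/L^+$. It maps $U(c,x)$ to $U(\sigma c,\sigma x)$ and $\lambda^xL^+$ to $\lambda^{\sigma x}L^+$. The choice $\sigma=\mathrm{id}$, $\varepsilon=1$ imposes no symmetry. If $\sigma=\mathrm{id}$ and $\varepsilon$ has infinite order, $\tau$-invariance is $S^1$-invariance. Symmetric spaces correspond to $\sigma^2=\mathrm{id}$, $\varepsilon=-1$.

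\subsection{Splitting a coweight}

For dominant $\mu\in X$, let $P(\mu)=\{a\in X:a^+\le\mu\}$. This finite set is \emph{saturated}: if $a\in P(\mu)$ and $\alpha$ is a root with $\alpha(a)>0$, then $a-\alpha^\vee\in P(\mu)$; see \cite[\S\S13.4, 21.3]{H}. The next lemma refines the familiar identity $P(\mu+\nu)=P(\mu)+P(\nu)$.

\begin{lemma}\label{le:split}
Let $\xi,\mu,\nu\in X$ be dominant and $\sigma$-fixed, with $\xi\le\mu+\nu$. Then there is a dominant $\sigma$-fixed $b\le\nu$ with $(\xi-b)^+\le\mu$.
\end{lemma}

\begin{proof}
For a simple root $\alpha$, let $\widehat\alpha$ be the sum of the coroots of the roots in its $\sigma$-orbit. If $a\in P(\mu)$ is $\sigma$-fixed and $\alpha(a)>0$, then $a-\widehat\alpha\in P(\mu)$. Indeed, we may subtract the coroots one at a time, because $\beta(\gamma^\vee)\le0$ for distinct simple roots $\beta,\gamma$. Similarly, $a+\widehat\alpha\in P(\mu)$ if $\alpha(a)<0$. The same holds for $P(\nu)$.

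Consider the $\sigma$-fixed pairs $(a,b)\in P(\mu)\times P(\nu)$ with $\kappa=a+b-\xi\ge0$; one such pair is $(\mu,\nu)$. Suppose that $\kappa\ne0$. As $|\kappa|^2>0$, some simple coroot $\alpha^\vee$ occurring in $\kappa$ has $\alpha(\kappa)>0$. Then $\alpha(a)>0$ or $\alpha(b)>0$, so we may subtract $\widehat\alpha$ from $a$ or from $b$. Since $\kappa$ is $\sigma$-fixed, $\kappa-\widehat\alpha\ge0$. After finitely many such moves, $a+b=\xi$.

If now $\alpha(b)<0$ for a simple root $\alpha$, then $\alpha(a)>0$, and we replace $(a,b)$ by $(a-\widehat\alpha,b+\widehat\alpha)$. This increases $b$ within the finite set $P(\nu)$, so eventually $b$ is dominant.
\end{proof}

\section{Extended solutions and their frames}\label{sec:ext}

\subsection{Basic facts}

Let $M$ be a connected Riemann surface. By an \emph{extended solution} we mean a smooth map $\Phi:M\to\Omega$, given by a finite Laurent series in $\lambda$, such that locally $\Phi^{-1}\Phi_z=(1-\lambda^{-1})A$ with $A$ independent of $\lambda$. Its value $\Phi_{-1}$ at $\lambda=-1$ is harmonic. The maps $g\Phi_{-1}$, $g\in G$, are the harmonic maps of \emph{finite uniton number}, and include all harmonic maps from $S^2$. The extended solutions of such a map are the $\gamma\Phi$ with $\gamma\in\Omega$ constant. An extended solution is holomorphic as a map into $L/L^+$. For these facts see \cite{U,S} and \cite[\S1]{BG}.

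A \emph{frame} is a map $\Psi$ into $L$, defined off a discrete subset of $M$, such that $\Psi$ and $\Psi^{-1}$ are finite Laurent series with coefficients meromorphic on $M$. By filling out zeros, $\Psi\Hp$ extends holomorphically to $M$, so $[\Psi]$ extends smoothly to $M$. Moreover \cite[Proposition 1.4]{BG}, \cite[\S4.2]{SW},
\begin{equation}\label{crit}
[\Psi]\text{ is an extended solution}\iff\lambda\,\Psi^{-1}\dd\Psi\text{ has no negative powers of }\lambda .
\end{equation}
The criterion is local, and so applies to local holomorphic frames too.

\begin{definition}
A smooth map $\eta:M\to\Omega$ has \emph{type at most} $\mu$ if its values lie in $\Omega_{\le\mu}$. It has \emph{type} $\mu$ if, in addition, they lie in $\Omega_\mu$ off a discrete set. A \emph{factorization} of an extended solution is a product $\Phi=\eta_1\cdots\eta_k$ of smooth maps $M\to\Omega$ in which each $\Phi_j=\eta_1\cdots\eta_j$ is an extended solution.
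\end{definition}

For $c=c_0$, the following is essentially in \cite[\S4]{BG}. The form $\vartheta$ is a potential in the sense of \cite{DPW}.

\begin{lemma}\label{le:frame}
Let $\Phi$ be an extended solution and $c$ an alcove. There are a unique $x\in X$ and a unique meromorphic map $u:M\to U(c,x)$ with $\Phi=[u\lambda^x]$. Write $\Psi=u\lambda^x=\lambda^xv$. Then:
\begin{itemize}
\item[(i)] $v-I$ and $v^{-1}-I$ involve only negative powers of $\lambda$;
\item[(ii)] $\Psi^{-1}\dd\Psi=\lambda^{-1}\vartheta$ for a meromorphic $1$-form $\vartheta$ with values in $\fn$;
\item[(iii)] if $\Phi$ is $\tau$-invariant and $\sigma c=c$, then $\sigma x=x$, $\tau u=u$, and $w(c,x)$ commutes with $\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
The Zariski closure of $\Phi(M)$ is an irreducible projective variety which meets finitely many cells. Exactly one cell contains a dense open subset of it, and this cell contains $\Phi(z)$ for $z$ outside a discrete set. By (L3), $u$ is a rational function of $\Phi$, and so is meromorphic.

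By \eqref{u}, $\Ad\lambda^{-x}$ maps $\fu(c,x)$ into $\lambda^{-1}\fn[\lambda^{-1}]$. This gives (i), and together with \eqref{crit} it gives (ii). The first two claims in (iii) follow from uniqueness. They show that $D$ is $\sigma$-stable, whence $\sigma w\sigma^{-1}=w$.
\end{proof}

We call $x$ the \emph{position} and $\Psi$ the \emph{frame of $\Phi$ relative to $c$}. If $x$ is the position relative to $c_0$, then $\Phi$ has type $x^+$.

\subsection{Removing a factor}

\begin{proposition}\label{pr:step}
Let $\Phi$ have position $x$ and frame $\Psi$ relative to $c$. Let $\mu\in X$ be dominant, and set
\begin{equation}\label{step}
\zeta=w(c,x)\,\mu,\qquad\wt\Phi=[\Psi\lambda^{-\zeta}].
\end{equation}
Then $\wt\Phi$ is an extended solution on $M$, and:
\begin{itemize}
\item[(i)] $\wt\Phi^{-1}\Phi$ has type $\mu$;
\item[(ii)] $\wt\Phi$ has position $x-\zeta$ relative to any alcove $c'$ containing a point $p-t\zeta$ with $p\in c$ and $t\ge0$;
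\item[(iii)] if $\Phi$ is $\tau$-invariant, $\sigma c=c$ and $\sigma\mu=\mu$, then $\sigma\zeta=\zeta$ and $\wt\Phi$ is $\tau$-invariant.
\end{itemize}
\end{proposition}

\begin{proof}
Since $\zeta\in\overline D$, we have $\alpha(\zeta)\ge0$ for all roots of $\fn$. The frame $\Psi\lambda^{-\zeta}$ has Maurer--Cartan form $\lambda^{-1}\Ad(\lambda^\zeta)\vartheta$, which therefore satisfies \eqref{crit}.

(i) Off a discrete set, $\Phi\in\Psi L^+$ and $\wt\Phi\in\Psi\lambda^{-\zeta}L^+$. Hence $\wt\Phi^{-1}\Phi\in L^+\lambda^\zeta L^+$ there, and the claim follows by continuity.

(ii) If $\lambda^k\g_\alpha\subset\fu(c,x)$, then $k>\alpha(p)\ge\alpha(p-t\zeta)$. So $U(c,x)\subset I_{c'}$, and $\wt\Phi=[u\lambda^{x-\zeta}]$ lies in $[I_{c'}\lambda^{x-\zeta}]$ off a discrete set.

(iii) This follows from Lemma \ref{le:frame}(iii).
\end{proof}

\subsection{The effect on the energy}

For compact $M$, let $E(\Phi)$ be the energy of $\Phi_{-1}$ for the metric induced from $\U n$. Let $W=\Phi\Hp$ and take $r$ large. The holomorphic subbundle $W/\lambda^r\Hp$ of the trivial bundle with fibre $\lambda^{-r}\Hp/\lambda^r\Hp$ has second fundamental form $\Phi f\mapsto-\lambda^{-1}\Phi Af(0)$. Hence, as observed by Segal \cite{S}, $E(\Phi)$ is a fixed positive multiple of $-\deg(W/\lambda^r\Hp)$.

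\begin{proposition}\label{pr:energy}
If $M$ is compact, the step \eqref{step} satisfies $E(\wt\Phi)\le E(\Phi)$.
\end{proposition}

\begin{proof}
For $m\in\zn^n$, let $W(m)$ be the holomorphic extension to $M$ of $\Psi\diag(\lambda^{-m_a})\Hp$. Set $d(m)=-\deg\bigl(W(m)/\lambda^r\Hp\bigr)$ for large $r$. This does not depend on $r$, so $d(m+\mathbf 1)=d(m)$, where $\mathbf 1=(1,\dots,1)$. Write $\wedge$ and $\vee$ for the componentwise minimum and maximum. The sum map $W(m)\oplus W(m')\to W(m\vee m')$ is generically onto and has kernel sheaf $W(m\wedge m')$. Hence
\begin{equation}\label{submod}
d(m\wedge m')+d(m\vee m')\le d(m)+d(m').
\end{equation}
As in discrete convex analysis \cite{Mu}, this implies that $2d(m)\le d(m+s)+d(m-s)$ for all $s\in\zn^n$. To see this, let $l=\max s_a$, and let $s'$ be obtained from $s$ by lowering each entry equal to $l$ by one. Applying \eqref{submod} to $m+s$ and $m-s+(2l-1)\mathbf 1$ gives
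$$
d(m+s')+d(m-s')\le d(m+s)+d(m-s).
$$
We repeat this until $s$ is a multiple of $\mathbf 1$, when the sum equals $2d(m)$.

By Proposition \ref{pr:step}, $[\Psi\lambda^{-t\zeta}]$ is an extended solution for $t=0,1,2,\dots$, and we have just shown that its energy $E_t$ is convex in $t$. Now $v$ takes values in the loops in $\exp\fn$. Write $v=v^0v^+$, where $v^0$ involves the roots of $\fn$ with $\alpha(\zeta)=0$ and $v^+$ those with $\alpha(\zeta)>0$. For large $t$ we have $\lambda^{t\zeta}v^+\lambda^{-t\zeta}\in L^+$, so that $[\Psi\lambda^{-t\zeta}]=\lambda^{x-t\zeta}[v^0]$. Thus $E_t$ is eventually constant. Being convex, it is non-increasing.
\end{proof}

\section{Explicit formulae and factorizations of prescribed type}\label{sec:fact}

\subsection{Explicit formulae}

Let $\chi_1,\dots,\chi_n$ be the weights of $\cn^n$, so that $\lambda^xe_a=\lambda^{\chi_a(x)}e_a$. We now carry out the step \eqref{step} directly on the Grassmannian model. Part (iv) below is the classical Toeplitz method of spectral factorization.

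\begin{proposition}\label{pr:explicit}
Let $W=\Phi\Hp$ and $p\in c$. The following hold off a discrete subset of $M$.
\begin{itemize}
\item[(i)] Give $\lambda^ke_a$ the weight $k-\chi_a(p)$. Then $\lambda^x\Hp$ is the closed span of the parts of lowest weight of the elements of $W$. This determines the position $x$.
\item[(ii)] The $a$-th column $\psi_a$ of $\Psi$ is the unique element of $W$ whose orthogonal projection to $\lambda^x\Hp$ is $\lambda^{\chi_a(x)}e_a$.
\item[(iii)] $\wt\Phi$ has a frame with columns $\lambda^{-\chi_a(\zeta)}\psi_a$.
\item[(iv)] Let $F$ be any frame such that $F^{-1}$ involves only powers $\lambda^i$ with $|i|\le r$. Write $F^*F=\sum Q_i\lambda^i$ on $S^1$, and let $\mathcal Q$ be the block matrix $(Q_{i-j})_{0\le i,j\le2r}$. Then
\begin{equation}\label{toeplitz}
[F](\lambda)=R(\lambda)R(1)^{-1},\qquad\text{where}\quad R=F\sum_{j=0}^{2r}(\mathcal Q^{-1})_{j0}\,\lambda^j .
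\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}
(i) An element of $\lambda^k\g_\alpha$ raises weights by $k-\alpha(p)$. So $u-I$ strictly raises weights, and $W=u\lambda^x\Hp$.

(ii) By Lemma \ref{le:frame}(i), $\psi_a=\lambda^xve_a$ has the stated projection. If $f\in\Hp$ and $\Psi f$ projects to zero, then $f\in v^{-1}\Hp^\perp\subset\Hp^\perp$, so $f=0$.

(iii) This restates \eqref{step}.

(iv) Write $[F]=F\beta$ with $\beta=\sum\beta_j\lambda^j\in L^+$. Then $[F]^*=\beta^{-1}F^{-1}$ has no powers below $-r$, so $[F]$ has none above $r$, and $\beta=F^{-1}[F]$ has degree at most $2r$. Also $F^*F\beta=F^*[F]=(\beta^{-1})^*$ has no positive powers. Therefore
$$
\sum_jQ_{i-j}\beta_j=\delta_{i0}(\beta_0^*)^{-1}\qquad(0\le i\le2r).
$$
The matrix $\mathcal Q$ is invertible, being the Gram matrix of the independent vectors $\lambda^jFe_a$. Hence $[F]=R\,(\beta_0^*)^{-1}$, and \eqref{toeplitz} follows from $[F](1)=I$.
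\end{proof}

Given a meromorphic spanning set of $W$, parts (i) and (ii) amount to Gaussian elimination. So a step consists of putting the spanning set in echelon form and multiplying each vector by a power of $\lambda$. The factor $\wt\Phi^{-1}\Phi$ is then a rational expression in the entries of the spanning set and their complex conjugates.

\subsection{The factorization theorem}

\begin{theorem}\label{th:main}
Let $G$ be a compact connected Lie group, $\Phi:M\to\Omega$ an extended solution of type $\xi$, and $\mu_1,\dots,\mu_k\in X$ dominant. Then $\Phi$ has a factorization $\Phi=\eta_1\cdots\eta_k$ with each $\eta_j$ of type at most $\mu_j$ if and only if
\begin{equation}\label{ineq}
\xi\le\mu_1+\dots+\mu_k\,.
\end{equation}
In that case the factorization can be chosen to have all of the following properties:
\begin{itemize}
\item[(i)] each $\Phi_{j-1}$ is obtained from $\Phi_j$ by the formulae of Proposition \ref{pr:explicit};
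\item[(ii)] if $M$ is compact, then $E(\Phi_1)\le E(\Phi_2)\le\dots\le E(\Phi_k)$;
\item[(iii)] if $\Phi$ is $\tau$-invariant and the $\mu_j$ are $\sigma$-fixed, then each $\Phi_j$ is $\tau$-invariant.
\end{itemize}
\end{theorem}

\begin{proof}
Necessity follows from (L2). For sufficiency we may assume the hypotheses of (iii), taking $\tau$ trivial if need be. We use induction on $k$. If $k=0$, then $\xi$ is dominant and $\xi\le0$, so $\xi=0$ and $\Phi=e$.

Let $k\ge1$, let $x$ be the position of $\Phi$ relative to $c_0$, and let $w=w(c_0,x)$. Then $x=w\xi$, and $\xi$ is $\sigma$-fixed by Lemma \ref{le:frame}(iii). Lemma \ref{le:split} gives a dominant $\sigma$-fixed $b\le\mu_k$ with
$$
(\xi-b)^+\le\mu_1+\dots+\mu_{k-1}\,.
$$
Apply Proposition \ref{pr:step} with $c=c_0$ and $\mu=b$, and set $\Phi_{k-1}=\wt\Phi$. This is a $\tau$-invariant extended solution, and $\eta_k=\Phi_{k-1}^{-1}\Phi$ has type $b$. The position of $\Phi_{k-1}$ relative to $c_0$ is $w(\xi-b)$, so its type is $(\xi-b)^+$ and the induction hypothesis applies to it. Property (ii) follows from Proposition \ref{pr:energy}.
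\end{proof}

Note that \eqref{ineq} does not depend on the order of the factors.

\begin{example}
(i) Let $G=\U n$ and let $\Phi$ be polynomial, so that $\xi$ is a partition. Then $\Phi$ is a product of unitons $\pi_j+\lambda\pi_j^\perp$ with $\pi_j^\perp$ of prescribed ranks $d_1,\dots,d_k$ exactly when $\xi$ is dominated by the partition whose columns have lengths $d_j$. In the Segal and Uhlenbeck factorizations, the $d_j$ are the column lengths of $\xi$ itself.

(ii) Let $G=\SO n$ and $\Phi=\sum_{|i|\le s}\lambda^iT_i$. In the standard coordinates, the entries of $\xi$ have absolute value at most $s$, so $\xi$ is a sum of $s$ dominant coweights with entries in $\{0,\pm1\}$. We obtain $s$ factors of the form $\lambda^{-1}S_{-1}+S_0+\lambda S_1$, as in \cite[\S6.1]{SW}.
\end{example}

\begin{corollary}\label{co:root}
Let $G$ be simple, and write $\theta^\vee=\sum a_i\alpha_i^\vee$ in terms of the simple coroots. Suppose that the type $\xi=\sum n_i\alpha_i^\vee$ of $\Phi$ lies in the coroot lattice, as it always does if $G$ is simply connected. Then $\Phi$ has a factorization into $k$ root unitons if and only if $k\ge\max_in_i/a_i$. \qed
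\end{corollary}

\subsection{The number of factors}

For a given harmonic map we may replace $\Phi$ by $\gamma\Phi$. The next lemma is a form of the normalization of \cite[Theorem 4.5]{BG} and of its sharpness. Recall that $\xi$ is \emph{regular} if no root vanishes on it.

\begin{lemma}\label{le:normal}
{\rm(i)} Let $\xi\in X$ be regular and dominant. For every extended solution $\Phi$ there is $\gamma\in\Omega$ such that $\gamma\Phi$ has type $\xi$.

{\rm(ii)} There is a harmonic map $S^2\to G$ all of whose extended solutions have regular type.
\end{lemma}

\begin{proof}
(i) Let $\Psi$ be the frame relative to $c_0$, and let $\zeta=w(c_0,x)\xi$. Choose $z_0$ at which $\Psi$ is defined, and set $f=\lambda^\zeta\Psi(z_0)^{-1}\Psi\lambda^{-\zeta}$. Since $\alpha(\zeta)\ge1$ for the roots of $\fn$, the form $f^{-1}\dd f=\lambda^{-1}\Ad(\lambda^\zeta)\vartheta$ is polynomial in $\lambda$. As $f(z_0)=e$, it follows that $f$ takes values in $L^+$. By (L1) we can write $\lambda^\zeta\Psi(z_0)^{-1}=b\gamma$ with $b\in L^+$ and $\gamma\in\Omega$. Then $\gamma\Phi=[b^{-1}f\lambda^\zeta]$ has type $\xi$.

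(ii) Let $Y$ be a regular nilpotent element of the Lie algebra of $G^{\mathrm c}$. Then $[\exp(\lambda^{-1}zY)]$ is an extended solution on $S^2$ for which $A$ is conjugate to $-Y$. Let $\Phi$ be any extended solution with the same $A$, and apply Lemma \ref{le:frame} with $c=c_0$. Then $\vartheta$ is pointwise conjugate to $-A\,\dd z$, and so is regular nilpotent. By \eqref{u}, it involves only roots with $\alpha(x)>0$. But a regular nilpotent element of $\fn$ has a non-zero component along every simple root of $\fn$. Hence $x$ is regular.
\end{proof}

Together with Theorem \ref{th:main}, this gives the following.

\begin{theorem}\label{th:universal}
For dominant $\mu_1,\dots,\mu_k\in X$, the following are equivalent:
\begin{itemize}
\item[(i)] every harmonic map of finite uniton number from a Riemann surface to $G$ has an extended solution with a factorization of types at most $\mu_1,\dots,\mu_k$;
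\item[(ii)] every harmonic map $S^2\to G$ has such an extended solution;
\item[(iii)] $\xi\le\mu_1+\dots+\mu_k$ for some regular dominant $\xi\in X$. \qed
\end{itemize}
\end{theorem}

\begin{corollary}\label{co:table}
Let $G$ be simple with trivial centre and Coxeter number $h$. The least number of quadratic factors which suffices for all harmonic maps of finite uniton number, or for all harmonic $2$-spheres, is $\lfloor h/2\rfloor$. The corresponding numbers for all three kinds of factor are as follows.
$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|ccc}
G&\text{linear}&\text{quadratic}&\text{root unitons}\\ \hline
A_{n-1}&n-1&\lfloor n/2\rfloor&\binom{\lfloor n/2\rfloor+1}{2}\\
B_m\ (m\ge3)&m(m+1)/2&m&\lceil m(m+1)/4\rceil\\
C_m\ (m\ge2)&2m-1&m&m(m+1)/2\\
D_m\ (m\ge4)&2m-3&m-1&\lceil m(m-1)/4\rceil\\
G_2&\text{none}&3&3\\
F_4&\text{none}&6&8\\
E_6&11&6&8\\
E_7&17&9&15\\
E_8&\text{none}&15&23
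\end{array}
$$
\end{corollary}

\begin{proof}
By Lemma \ref{le:normal}, Theorem \ref{th:main} and (L2), we must find the least $k$ such that a sum of $k$ dominant coweights of the given kind dominates a regular dominant $\xi$. Let $\omega_i$ be the fundamental coweights and $\rho=\sum\omega_i$, so that $\xi-\rho$ is dominant. Since $\theta$ is non-negative on the simple coroots, \eqref{ineq} gives $\sum\theta(\mu_j)\ge\theta(\rho)=h-1$. Thus at least $h-1$ linear factors, or $\lfloor h/2\rfloor$ quadratic factors, are needed.

We use the tables of \cite{B}, with the standard coordinates for the classical types. For the exceptional types, we have the following expansions in simple coroots (for $G_2$ and $F_4$, numbered as in the dual root system):
$$
\begin{array}{lll}
G_2:&\rho=(5,3),&\theta^\vee=(2,1);\\
F_4:&\rho=(8,15,21,11),&\theta^\vee=(1,2,3,2);\\
E_6:&\rho=(8,11,15,21,15,8),&\theta^\vee=(1,2,2,3,2,1);\\
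E_7:&\rho+\omega_7=(18,26,35,51,40,28,15),&\theta^\vee=(2,2,3,4,3,2,1);\\
E_8:&\rho=(46,68,91,135,110,84,57,29),&\theta^\vee=(2,3,4,6,5,4,3,2).
\end{array}
$$

\emph{Linear factors.} In the following cases, $\rho$ is dominated by a sum of $h-1$ coweights of degree $1$.
\begin{itemize}
\item For $A_{n-1}$, each $\omega_i$ has degree $1$.
\item For $C_m$, $\rho=(m-\frac12,\dots,\frac12)\le(2m-1)(\frac12,\dots,\frac12)$.
\item For $D_m$, the coweights $\omega_1,\omega_{m-1},\omega_m$ have degree $1$, and each other $\omega_i$ is dominated by $2\omega_m$ or by $\omega_{m-1}+\omega_m$.
\item For $E_6$, $7\omega_1+4\omega_6-\rho=(4,0,2,1,1,2)$.
\item For $E_7$, $17\omega_7-\rho=(0,1,1,3,5,8,12)$.
\end{itemize}
For $B_m$, the only dominant coweight of degree $1$ is $\omega_1=(1,0,\dots,0)$, and $\rho=(m,\dots,1)\le\frac12m(m+1)\,\omega_1$. Comparing sums of coordinates shows that no smaller multiple dominates a regular dominant coweight. The remaining types have no coweight of degree $1$.

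\emph{Quadratic factors.} Where $h-1$ linear factors suffice, we group them in pairs. For $B_m$, each $\omega_i$ has degree at most $2$. For $G_2$, we have $\rho\le3\theta^\vee$. For $F_4$, the highest coroot $(2,3,4,2)$ has degree $2$, and $6$ times it dominates $\rho$. For $E_8$, the coweight $\omega_1=(4,5,7,10,8,6,4,2)$ has degree $2$, and $\rho\le15\omega_1$.

\emph{Root unitons.} Each class of coweights modulo the coroot lattice has a least dominant element, which is zero or minuscule. So the least regular dominant element of the coroot lattice is $\rho+\omega$, with $\omega$ zero or minuscule. For the exceptional types it is listed above. For the classical types it is:
\begin{itemize}
\item $(l,\dots,1,0,-1,\dots,-l)$ for $A_{n-1}$, where $l=\lfloor n/2\rfloor$ and the $0$ is omitted if $n$ is even;
\item $(m,\dots,1)$ for $C_m$;
\item $(m,\dots,1)$ for $B_m$ and $(m-1,\dots,0)$ for $D_m$, with $1$ added to the first entry if the sum is odd.
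\end{itemize}
Corollary \ref{co:root} now gives the last column.
\end{proof}

\section{Maps into symmetric spaces}\label{sec:sym}

\subsection{Invariant extended solutions}\label{subsec:inv}

Let $\sigma$ be any involution of $G$, inner or outer, and let $\varepsilon=-1$. The group $G$ acts on $\mathcal P=\{q\in G:\sigma(q)=q^{-1}\}$ by $g\cdot q=gq\sigma(g)^{-1}$. The components of $\mathcal P$ are the orbits of this action, and are totally geodesic symmetric spaces. The component $N$ through $e$ is the Cartan embedding of $G/G^\sigma$; see \cite[\S4.1]{CP2}. After applying an isometry, we may assume that a given map to $N$ sends a base point $z_0$ to $e$.

The following lemma is essentially known \cite{U,BG,EMQ,CP2}.

\begin{lemma}\label{le:sym}
{\rm(i)} Let $\varphi:M\to N$ be harmonic of finite uniton number, with $\varphi(z_0)=e$. Then its extended solution with $\Phi(z_0)=e$ is $\tau$-invariant, and $\Phi_{-1}=\varphi$.

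{\rm(ii)} Let $\Phi$ be a $\tau$-invariant extended solution with position $x$ relative to a $\sigma$-stable alcove $c$. Then $\Phi_{-1}$ maps into the component of $\mathcal P$ containing $(-1)^x$. This component depends only on $x$ modulo $(1+\sigma)X$.
\end{lemma}

\begin{proof}
(i) Clearly $\Phi_{-1}=\varphi$. By \eqref{crit}, $[\tau\Phi]=\sigma(\Phi_{-\lambda}\Phi_{-1}^{-1})$ is an extended solution. It equals $\sigma(\varphi^{-1})=\varphi$ at $\lambda=-1$, and $e$ at $z_0$, so it coincides with $\Phi$.

(ii) Setting $\lambda=-1$ in $\eta_\lambda=\sigma(\eta_{-\lambda}\eta_{-1}^{-1})$ shows that $\eta_{-1}\in\mathcal P$ for each $\tau$-fixed $\eta\in\Omega$. The $\tau$-fixed subgroup of $U(c,x)$ is the exponential of a vector space, so it is connected. The first claim now follows from Lemma \ref{le:frame}(iii) and continuity. For the second, let $y\in X$ and $t=(-1)^y$. Then $t^2=e$, so $(-1)^{x+y+\sigma y}=t\cdot(-1)^x$.
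\end{proof}

\begin{corollary}\label{co:sym}
Let $\varphi$ and $\Phi$ be as in Lemma \ref{le:sym}(i), and let $\xi$ be the type of $\Phi$. Let $\mu_1,\dots,\mu_k\in X$ be dominant and $\sigma$-fixed; the second condition is automatic if $\sigma$ is inner. Then \eqref{ineq} holds if and only if $\Phi$ has a factorization of types at most $\mu_1,\dots,\mu_k$ whose partial products give harmonic maps into components of $\mathcal P$. \qed
\end{corollary}

This includes all real Grassmannians, with no condition on the parity of the dimensions.

\subsection{Factors of a single type}

To stay in one component of $\mathcal P$ we need exact control of the types. We achieve this by moving the alcove at each step, at the cost of a constant first factor. In this subsection $\tau$ is arbitrary. Call a dominant $\mu\in X$ \emph{effective} if each simple factor of $G$ has a root which is non-zero on $\mu$. For simple $G$, this just means that $\mu\ne0$.

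\begin{theorem}\label{th:single}
Let $\mu$ be effective. Every extended solution can be written as
\begin{equation}\label{single}
\Phi=\lambda^y\,\eta_1\cdots\eta_k\qquad(y\in X,\ k\ge0),
\end{equation}
where each $\eta_j$ has type exactly $\mu$ and each $\Phi_j=\lambda^y\eta_1\cdots\eta_j$ is an extended solution. Properties {\rm(i)--(iii)} of Theorem \ref{th:main} hold, with $\mu_j=\mu$.
\end{theorem}

\begin{proof}
As before, we may assume that $\Phi$ is $\tau$-invariant and $\sigma\mu=\mu$. Let $c$ be a $\sigma$-stable alcove, $x$ the position of $\Phi$ relative to $c$, and $\delta$ the distance from $x$ to $\overline c$. The affine Weyl group preserves $X$ and is transitive on alcoves. Modulo central directions, $\overline{c_0}$ is compact and $X$ is a lattice. So $\delta$ takes only finitely many values below any bound, and we may use induction on $\delta$.

If $\delta=0$, then $\fu(c,x)=0$ and $\Phi=\lambda^x$.

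Suppose that $\delta>0$, and apply the step \eqref{step}. Let $p_0$ be the point of $\overline c$ nearest to $x$; it is unique, and hence $\sigma$-fixed. Both $x-p_0$ and $\zeta$ lie in $\overline D$, and $x-p_0$ is non-zero and orthogonal to the central directions. In an irreducible root system, two non-zero vectors of a closed chamber have positive inner product. As $\mu$ is effective, it follows that $\langle x-p_0,\zeta\rangle>0$. Choose $s\in(0,1)$ with $|x-p_0-s\zeta|<\delta$.

The fixed subspace $\fa^\sigma$ meets $c$, by averaging. It therefore lies in no wall, and $p_0$ is in the closure of $c\cap\fa^\sigma$. So we can choose $p\in c\cap\fa^\sigma$ such that $|x-p-s\zeta|<\delta$ and such that
$$
q=p-(1-s)\zeta
$$
lies on no wall. The alcove $c'$ containing $q$ is $\sigma$-stable. By Proposition \ref{pr:step}(ii), $\wt\Phi$ has position $x-\zeta$ relative to $c'$, and
$$
|(x-\zeta)-q|=|x-p-s\zeta|<\delta .
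$$
The induction hypothesis applies to $\wt\Phi$ and $c'$. Propositions \ref{pr:step} and \ref{pr:energy} give the remaining assertions.
\end{proof}

\subsection{Factorization within a symmetric space}

We return to the setting of \S\ref{subsec:inv}.

\begin{theorem}\label{th:same}
Let $\varphi:M\to N$ be harmonic of finite uniton number, with $\varphi(z_0)=e$, and let $\omega\in X$ be effective. Then $\varphi=\Phi_{-1}$ for an extended solution of the form \eqref{single}, in which each $\eta_j$ has type $\omega+\sigma\omega$ and each partial product gives a harmonic map into $N$ itself. The first of these maps is constant, and each is computed from the next by Proposition \ref{pr:explicit}. If $M$ is compact, their energies are non-decreasing.
\end{theorem}

\begin{proof}
Apply Theorem \ref{th:single}, with $\mu=\omega+\sigma\omega$, to the extended solution of Lemma \ref{le:sym}(i). At each step $w$ commutes with $\sigma$, so the position changes by $\zeta=(1+\sigma)w\omega$. By Lemma \ref{le:sym}(ii), the component of $\mathcal P$ does not change.
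\end{proof}

\begin{corollary}\label{co:same}
Every harmonic $2$-sphere in an irreducible symmetric space of compact type is obtained from a constant map through a finite sequence of harmonic $2$-spheres in the same space, whose successive extended solutions differ by quadratic factors. The only possible exceptions are the five spaces $G/K$ with $G=G_2$, $F_4$ or $E_8$, for which factors of degree $4$ suffice.
\end{corollary}

\begin{proof}
If the space is a group, use Theorem \ref{th:single} with $\mu=\theta^\vee$. Otherwise it covers $G/G^\sigma$ with $G$ simple and of trivial centre, and maps from $S^2$ lift to it. In Theorem \ref{th:same}, take $\omega$ of degree $1$ if there is such a coweight, and $\omega=\theta^\vee$ if not.
\end{proof}

\begin{example}
For a complex Grassmannian, take $G=\U n$ and $\omega=(1,0,\dots,0)$. Let $a$ be the index for which $\chi_a(x-p)$ is largest, and set $l=\chi_a(x)$. Then $\fn e_a=0$, so $\psi_a=\lambda^le_a$. The step is simply
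$$
W\longmapsto W+\cn\,\lambda^{l-1}e_a+\cn\,\lambda^{l-2}e_a\,.
$$
\end{example}

\section{Limits of the factorization theorems}\label{sec:sharp}

We first show that, in Theorem \ref{th:main}, ``type at most'' cannot be replaced by ``type'', even when each individual loop factorizes with the exact types.

\begin{example}
Let $f:M\to\cn P^2$ be a full holomorphic map with first osculating bundle $f_{(1)}$. The extended solution given by $W=f+\lambda f_{(1)}+\lambda^2\Hp$ has type $(2,1,0)=(2,0,0)+(0,1,0)$. Each of its values is therefore a product of loops of types $(2,0,0)$ and $(1,0,0)$.

In a factorization $\eta_1\eta_2$ with $\eta_2$ of type $(1,0,0)$, we have $\eta_1\Hp=W+\lambda^{-1}\ell$ for a line $\ell\subset W/\lambda W$ invariant under $\lambda\partial_z$. This operator is generically regular nilpotent, so $\ell$ is unique and $\eta_1\Hp=f+\lambda\Hp$. Thus $\eta_1$ has type $(1,1,0)$, and not $(2,0,0)$.
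\end{example}

Compactness of the group cannot be dropped.

\begin{example}
Let $Y\ne0$ be a nilpotent element of $\fu(1,1)$. Then
$$
\Phi=I+\bigl((1-\lambda^{-1})z+(1-\lambda)\bar z\bigr)Y
$$
is an extended solution on $\cn$ for $\U{1,1}$, of type $(1,-1)=(0,-1)+(1,0)$. A based loop of type $(1,0)$ in $\U{1,1}$ has the form $\eta=\pi+\lambda\pi^\perp$, with $\pi$ the orthogonal projection onto a non-null line. If $\Phi\eta^{-1}$ is an extended solution, then $\pi Y\pi^\perp=0$. This is impossible, because the only line preserved by $Y$ is null.
\end{example}

Nor can all the exceptions be removed from Corollary \ref{co:same}.

\begin{example}
Let $G=G_2$, $s=(-1)^{\theta^\vee}$ and $\sigma=\Ad s$. Then $N\cong G_2/\SO4$ and $s\notin N$. Grade the complex Lie algebra by $\theta^\vee$. Then $\g_2=\g_\theta$, and $\g_1$ is the space of binary cubics in variables $t_1,t_2$. Let $\vartheta=(t_1^3+zt_2^3)\,\dd z$, and let $v$ solve $v^{-1}\dd v=\lambda^{-1}\vartheta$ with $v=e$ at $z=0$. Then $v$ is polynomial in $z$ and $\tau$-fixed, so $\Phi=[v]$ gives a non-constant harmonic map $S^2\to N$. We claim that no other $\tau$-invariant extended solution $\wt\Phi$ of a map to $N$ differs from $\Phi$ by a quadratic factor.

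The non-trivial quadratic loops form the single orbit $\Omega_{\theta^\vee}$. So, locally and generically, $\wt\Phi=[vg\lambda^{-\theta^\vee}]$ with $g$ holomorphic into $L^+$. The line $\ell=\Ad(g|_{\lambda=0})\g_\theta$ is well defined and depends rationally on $z$. By \eqref{crit}, $\vartheta$ normalizes $\ell$; being nilpotent, it centralizes $\ell$. For $z\ne0$ the cubic has distinct roots, so its centralizer lies in $\g_1\oplus\g_2$. The $\g_1$-component of a long root vector in $\g_1\oplus\g_2$ is zero or a cube, and the cube of a linear form commutes with a cubic only if the form divides it. As $t_1^3+zt_2^3$ has no linear factor over $\cn(z)$, we get $\ell=\g_\theta$.

We may therefore take $g=\exp(\lambda Y)$, with $Y\in\g_{-\theta}$ uniquely determined. Since $\tau$ changes the sign of $\lambda Y$, invariance forces $Y=0$. Finally $\lambda^{\theta^\vee}v\lambda^{-\theta^\vee}$ is independent of $\lambda$, so $\wt\Phi=\lambda^{-\theta^\vee}$ and $\wt\Phi_{-1}=s\notin N$.
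\end{example}

\begin{remark}
Apart from the statements on energy, the proofs of Theorems \ref{th:main}, \ref{th:single} and \ref{th:same} use $\dim M=1$ only to fill out zeros. They therefore apply to pluriharmonic maps of finite uniton number on a connected complex manifold, with proper analytic subsets in place of discrete sets. The partial products are then meromorphic, as in the theorem of Y.~Ohnita and G.~Valli \cite{OV} for $\U n$.

They cannot always be made smooth. The identity map of $G_2(\cn^4)$ has an extended solution of type $(1,1,0,0)\le(1,0,0,0)+(1,0,0,0)$. A smooth factorization of these types would give a line subbundle of the universal quotient bundle $Q$. There is none, because $c_1(Q)$ generates the second cohomology and $c_2(Q)$ is not a multiple of $c_1(Q)^2$.
\end{remark}

\end{document}
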